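\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate,tikz-cd}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\DeclareMathOperator{\Cech}{\check{C}ech}
\DeclareMathOperator{\DelCech}{Del\check{C}ech}
\DeclareMathOperator{\Del}{Del}
\DeclareMathOperator{\Wrap}{Wrap}
\DeclareMathOperator{\On}{On}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Incl}{Incl}
\DeclareMathOperator{\Front}{Front}
\DeclareMathOperator{\Back}{Back}
\DeclareMathOperator{\Opt}{Opt}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\aff}{aff}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Canonical Collapses of \v{C}ech and Delaunay Complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

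\begin{abstract}
Bauer and Edelsbrunner proved that the \v{C}ech complex of a point set in general position collapses to the Delaunay--\v{C}ech, Delaunay, and Wrap complexes. They asked whether this can be done without ordering the points, and whether general position is needed. We answer both questions with one construction. Every finite set of weighted points in $\R^n$ has a canonical generalized discrete gradient, defined by linear programs and invariant under all symmetries of the set, that induces the three collapses for all radii. We also extend the collapses to triangulations of degenerate Delaunay mosaics, including every Delaunay triangulation of unweighted points in $\R^3$.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec1}

A finite union of balls can be encoded by several simplicial complexes, and topological data analysis often needs to pass from one to another. The \v{C}ech complex is easy to define and to map, while the Delaunay complex is small enough to compute with. A simplicial collapse makes the passage explicit by removing the surplus simplices one free face at a time. The standard construction of this collapse needs generic input and depends on a numbering of the points. Structured data, such as a grid, a crystal, or a symmetric molecule, is usually not generic, and no numbering respects its symmetries.

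\subsection{Results}
Let $X$ be a finite set of weighted points in $\R^n$. Bauer and Edelsbrunner \cite[Theorem 5.10]{BE} showed that if $X$ is in general position, then one discrete gradient induces collapses
\begin{equation}
\label{eq:main}
\Cech_r(X)\searrow\DelCech_r(X)\searrow\Del_r(X)\searrow\Wrap_r(X)
\end{equation}
for all radii $r$. Their paper ends with two questions \cite[Section 7]{BE}. Can the first collapse be constructed from the geometry alone, without a total order on $X$? Can the assumption of general position be removed? We show that both can be achieved at the same time. The definitions of the first three complexes apply to any $X$, and we extend the definition of the fourth in Section~\ref{sec3}.

\begin{theorem*}[Canonical Collapsing Theorem]
To every finite set $X$ of weighted points in $\R^n$ one can assign a generalized discrete gradient $W(X)$ on the full simplex on $X$ that induces the collapses \eqref{eq:main} for every $r$. The assignment involves no choices and commutes with congruences. In particular, the collapses are equivariant under the symmetry group of $X$.
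\end{theorem*}

The rule behind the first collapse is simple. Lift the points to $\R^{n+1}$ in the usual way, and let $Q$ be a simplex that is not Delaunay. Find the place where the lifted simplex rises highest above the lower convex hull of the lifted points, and take the Delaunay cell beneath it. Let $D$ be the set of points of this cell that lie strictly inside the smallest sphere enclosing $Q$. Then $D$ is not empty, and the interval of $W(X)$ that contains $Q$ is $[Q\setminus D,Q\cup D]$. An infinitesimal version of this rule handles the Delaunay simplices, and in general position it reproduces the intervals used for them in \cite{BE}. The same construction gives canonical collapses between selective Delaunay complexes.

For degenerate input, the nerve of the Voronoi domains can have high dimension, so in practice one triangulates the Delaunay cells. We call such a triangulation \emph{locally regular} if, within each cell, the star of each vertex occurs in some regular triangulation of the cell. For unweighted points we ask this only of the stars of edges.

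\begin{theorem*}[Triangulation Collapsing Theorem]
Let $K$ be a locally regular Delaunay triangulation of a finite set $X$ of weighted points. There is one generalized discrete gradient that, for every $r$, induces a collapse along each inclusion in the diagram
\begin{equation}
\label{eq:diagram}
\begin{tikzcd}[column sep=small]
\Cech_r(X) & \DelCech_r(X)\arrow[hook']{l} & \Del_r(X)\arrow[hook']{l} & \Wrap_r(X)\arrow[hook']{l}\\
 & \Cech_r(X)\cap K\arrow[hook]{u} & \Del_r(X)\cap K\arrow[hook']{l}\arrow[hook]{u} & \Wrap_r(X)\cap K\arrow[hook']{l}\arrow[hook]{u}
\end{tikzcd}
\end{equation}
\end{theorem*}

The hypothesis holds for the triangulations obtained by perturbing the weights, as in \cite{DT}. It also holds for \emph{every} Delaunay triangulation of weighted points in $\R^2$ or of unweighted points in $\R^3$. For the remaining Delaunay triangulations we prove only that the inclusions are homotopy equivalences. Section~\ref{sec7} explains the obstacle to proving more.

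\subsection{Related work}
The Morse theory of \v{C}ech and Delaunay radius functions, the selective Delaunay complexes, and the idea of grouping simplices that share both of their smallest spheres are due to \cite{BE}. The order-dependent gradient of that paper was turned into an algorithm in \cite{BEJM}. Its method was extended to Delaunay bifiltrations in \cite{AKLL} and to chromatic Delaunay triangulations in \cite{NCBJ}, again for points in general position. The Wrap complex originates in \cite{Ed}. Gradients made of intervals were introduced by Freij \cite{Fr} to make Forman's theory \cite{Fo} equivariant. Bauer and Roll \cite{BR} found an order-independent gradient for Vietoris--Rips complexes of tree metrics.

Nerves of convex sets can also be collapsed by sweeping or shrinking the sets, an idea that goes back to Wegner \cite{We}. It is used in \cite{ALS,JN} for covers of convex sets, and in \cite{AL} for \v{C}ech complexes of dense samples. These arguments treat one complex at a time and depend on the choice of a sweep or a deformation.

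The Morse theory of power distance functions is studied in \cite{MS}. Arnal \cite{Ar} determined the topological critical points of the distance to an arbitrary finite set, and we use his criterion to define the Wrap complex. The relaxation of the Delaunay condition by an additive tolerance, on which our linear programs are based, is in the spirit of de Silva \cite{dS}.

\subsection{Outline}
Section~\ref{sec2} recalls gradients and regular triangulations. Section~\ref{sec3} defines the complexes for arbitrary point sets. Section~\ref{sec4} introduces the linear programs, and Section~\ref{sec5} uses them to prove the two theorems. Section~\ref{sec6} draws consequences, and Section~\ref{sec7} discusses what remains.

\section{Background}
\label{sec2}

A \emph{simplex} is a non-empty subset of a finite set $X$, and $\Delta(X)$ is the complex of all simplices.

\subsection{Generalized discrete gradients}
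For simplices $P\subseteq R$, the \emph{interval} $[P,R]$ consists of all $Q$ with $P\subseteq Q\subseteq R$. If $P=R$, then the interval is \emph{singular} and its simplex is \emph{critical}. A partition $W$ of a complex into intervals is a \emph{generalized discrete gradient} if it has a \emph{Morse function}. This is a map $\Phi$ to a totally ordered set such that $P\subseteq Q$ implies $\Phi(P)\le\Phi(Q)$, with equality exactly when $P$ and $Q$ lie in the same interval. We order tuples lexicographically. On a finite complex, the values can always be replaced by real numbers.

The following lemma is standard \cite{Fr}, \cite[Theorem 2.2]{BE}. We recall its proof because Section~\ref{sec6} uses the order of the steps.

\begin{lemma}[Gradient Collapsing Lemma]
\label{lem:collapse}
If $L'\subseteq L$ are subcomplexes and $L\setminus L'$ is a union of non-singular intervals of $W$, then $L\searrow L'$.
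\end{lemma}

\begin{proof}
Let $[P,R]$ maximize $\Phi$ among the intervals in $L\setminus L'$. Every coface of $P$ in $L$ lies outside $L'$ and has value at least $\Phi(P)$, so it lies in $[P,R]$. Hence $P$ is a free face. Remove $[P,R]$ and repeat.
\end{proof}

We say that $W$ \emph{induces} this collapse.

\subsection{Regular triangulations}
A \emph{triangulation} of a finite point set $V$ is a complex of affinely independent subsets of $V$ that is geometrically realized with underlying space $\conv V$. It need not use every point. It is \emph{regular} if there is a function $\eta\colon V\to\R$ such that $Q$ is one of its simplices iff some affine function $a$ satisfies
\begin{equation}
\label{eq:regular}
a+\eta\ge0\ \text{ on }V,\qquad a+\eta=0\ \text{ on }Q.
\end{equation}
Every generic $\eta$ defines a regular triangulation in this way.

We use the following facts from \cite[Lecture 8]{Zi}. Regular triangulations are shellable, and so are the links in a shellable complex. A shelling $F_1,\dots,F_m$ of a pure complex partitions its faces, including the empty one, into intervals $[R_j,F_j]$. The $j$-th interval consists of the faces of $F_j$ that lie in no earlier facet, so $j$ is a Morse function. The number of singular intervals is the top reduced Betti number.

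\section{Proximity Complexes}
\label{sec3}

From now on, $X$ is a non-empty finite set whose elements have a location in $\R^n$, also written $x$, and a weight $w_x\in\R$. We assume nothing else, and locations may even coincide. We call $X$ \emph{unweighted} if the locations are distinct and all weights are zero.

\subsection{Spheres}
A \emph{sphere} $S$ has a center $z\in\R^n$ and a squared radius $s(S)\in\R$, which may be negative. We write
\[
\pi_S(y)=\|y-z\|^2-s(S),\qquad S[x]=\pi_S(x)-w_x
\]
for $y\in\R^n$ and $x\in X$. The sphere \emph{includes} $x$ if $S[x]\le0$, and it \emph{excludes} $x$ if $S[x]\ge0$. Let $\Int S$ and $\On S$ be the sets of points with $S[x]<0$ and $S[x]=0$, and let $\Incl S$ be their union.

Adding an affine function $h$ to $\pi_S$ gives the polynomial of another sphere, $S+h$, and any two spheres differ in this way. The spheres thus form an affine space, on which $S\mapsto S[x]$ is an affine function. Since $s(S)=-\min\pi_S$, we have
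\begin{equation}
\label{eq:radius}
s(S+th)=s(S)-t\,h(z)+\tfrac14t^2\|\nabla h\|^2 .
\end{equation}

\begin{lemma}[Smallest Sphere Lemma]
\label{lem:sphere}
Let $S$ be a sphere with center $z$ that includes a simplex $Q$ and excludes a set $E\subseteq X$.
\begin{enumerate}[(i)]
\item There is a unique smallest such sphere, $S(Q,E)$.
\item $S=S(Q,E)$ iff there is no affine function $h$ with $h(z)>0$, $h\le0$ on $Q\cap\On S$, and $h\ge0$ on $E\cap\On S$.
\item If $S=S(Q,E)$ and $Q\setminus\Int S\subseteq Q'\subseteq\Incl S$, then $Q'\ne\emptyset$ and $S=S(Q',E)$.
\item If $P\subseteq Q$, then $S(P,E)$ equals $S(Q,E)$ or is strictly smaller.
\end{enumerate}
\end{lemma}

\begin{proof}
The spheres that include a given point and have squared radius at most a given constant form a compact set, so a smallest sphere exists. If $S$ and $S+h$ are both smallest, then the convex function \eqref{eq:radius} is constant on $[0,1]$, which forces $h=0$. This proves (i), and (iv) follows.

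Given $h$ as in (ii), the sphere $S+th$ satisfies the constraints and is smaller than $S$ for small $t>0$. Conversely, if $S+h$ satisfies the constraints and is smaller, then $h(z)>0$ by \eqref{eq:radius}, and $h(x)=(S+h)[x]$ has the required signs on $\On S$. Finally, (ii) with $h=1$ shows that $Q\cap\On S\neq\emptyset$, and then (iii) follows from (ii).
\end{proof}

We write $s(Q,E)$ for the squared radius of $S(Q,E)$, and $s(Q,E)=\infty$ if no sphere satisfies the constraints. We call $S(Q,\emptyset)$ the \emph{\v{C}ech sphere} and $S(Q,X)$ the \emph{Delaunay sphere} of $Q$. By (ii) and the separation theorem,
\begin{equation}
\label{eq:cech}
S=S(Q,\emptyset)\iff Q\subseteq\Incl S\ \text{ and }\ z\in\conv(Q\cap\On S).
\end{equation}

\subsection{\v{C}ech and Delaunay complexes}
As weights are allowed, we let $r^2$ range over all real numbers. Following \cite{BE}, the \emph{selective Delaunay complexes} are
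\[
\Del_r(X,E)=\{Q\mid s(Q,E)\le r^2\},\qquad \Del(X,E)=\{Q\mid s(Q,E)<\infty\}.
\]
The first is the nerve of the sets of points $y$ with $\|y-x\|^2-w_x\le r^2$ and $\|y-x\|^2-w_x\le\|y-e\|^2-w_e$ for all $e\in E$. Indeed, the common points of these sets for $x\in Q$ are the centers of the spheres with squared radius at most $r^2$ that include $Q$ and exclude $E$. We put $\Del(X)=\Del(X,X)$ and
\begin{gather*}
\Cech_r(X)=\Del_r(X,\emptyset),\qquad \Del_r(X)=\Del_r(X,X),\\
\DelCech_r(X)=\Cech_r(X)\cap\Del(X).
\end{gather*}

A sphere is \emph{empty} if it excludes $X$. A \emph{cell} is a non-empty set $\On T$ with $T$ empty. The convex hulls of the cells form the Delaunay mosaic, a polyhedral subdivision of $\conv X$, and $\Del(X)$ consists of the simplices contained in cells. The average of two empty spheres is empty, so every $Q\in\Del(X)$ lies in a smallest cell, its \emph{carrier}. If $V$ is any cell that contains $Q$, then the carrier consists of the points of $V$ in the smallest face of $\conv V$ that contains $Q$. An empty sphere that includes $Q$ also includes its carrier, so the Delaunay sphere of $Q$ depends only on the carrier.

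\subsection{Wrap complexes}
An empty sphere $T$ is \emph{critical} if its center lies in the relative interior of $\conv\On T$. For unweighted points, these centers are the topological critical points of the distance function \cite{Ar}. A \emph{cluster} is the set of all simplices with a given Delaunay sphere.

\begin{definition}
The \emph{Wrap complex} $\Wrap_r(X)$ is the smallest subcomplex of $\Del(X)$ that is a union of clusters and contains the clusters of all critical spheres $T$ with $s(T)\le r^2$.
\end{definition}

These properties are preserved by intersection, and $\Del_r(X)$ has them. Hence $\Wrap_r(X)$ exists and lies in $\Del_r(X)$. In general position, the clusters are the intervals of the Delaunay radius function, and the critical spheres correspond to the singular intervals. We then recover the definition in \cite{BE}.

\section{Linear Optimization}
\label{sec4}

Fix $E\subseteq F\subseteq X$. We measure by how much the spheres that include $Q$ and exclude $E$ fail to exclude $F$, and we identify the points responsible.

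\subsection{Depth and blocking points}
Let $\cA$ be a convex polyhedron in a finite-dimensional affine space, let $Y\subseteq X$, and let an affine function $u\mapsto u[x]$ be given for each $x\in Y$. We call $u\in\cA$ \emph{feasible} for $Q\subseteq X$ if $u[q]\le0$ for all $q\in Q\cap Y$. The \emph{depth} of $u$ is the least $\delta\ge0$ with $u[x]\ge-\delta$ for all $x\in F\cap Y$. It is a convex function of $u$.

Minimizing the depth over the feasible points is a linear program that is bounded below. If there is a feasible point, we write $\delta(Q)$ for the minimum and $\Opt(Q)$ for the set of minimizers. If $\delta(Q)>0$, the \emph{blocking set} of $Q$ is
\[
B(Q)=\{x\in F\cap Y\mid u[x]=-\delta(Q)\text{ for all }u\in\Opt(Q)\}.
\]
The program may have many solutions, but $B(Q)$ does not depend on picking one.

\begin{lemma}[Blocking Lemma]
\label{lem:block}
Suppose $\delta=\delta(Q)>0$, and let $B=B(Q)$.
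\begin{enumerate}[(i)]
\item If $u$ is feasible for $Q$, then $u[x]\le-\delta$ for some $x\in B$.
\item If $Q\setminus B\subseteq Q'\subseteq Q\cup B$, then $\delta(Q')=\delta$, $\Opt(Q')=\Opt(Q)$, and $B(Q')=B$.
\item If $P\subseteq Q$, then $\delta(P)\le\delta$, and equality implies $B(P)\subseteq B$.
\end{enumerate}
\end{lemma}

\begin{proof}
By averaging minimizers, we find $u^*\in\Opt(Q)$ with $u^*[x]>-\delta$ for all $x\in (F\cap Y)\setminus B$. For $u\in\cA$, put $u_t=(1-t)u^*+tu$.

(i) If $u[x]>-\delta$ for all $x\in B$, then $u_t$ is feasible for $Q$ and has depth less than $\delta$ for small $t>0$. This is impossible.

(ii) Every element of $\Opt(Q)$ is negative on $B$ and is therefore feasible for $Q'$. Conversely, let $u$ be feasible for $Q'$ with depth at most $\delta$. For small $t>0$, the point $u_t$ is feasible for $Q$: both $u$ and $u^*$ satisfy the constraints for $Q\setminus B$, and $u^*$ satisfies those for $B$ strictly. The depth of $u_t$ is at most $\delta$, so $u_t\in\Opt(Q)$. Hence $u_t[x]=-\delta=u^*[x]$ on $B$, which gives $u[x]=-\delta$ on $B$. Thus $u$ is feasible for $Q$ and lies in $\Opt(Q)$. All three claims follow.

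(iii) Every point feasible for $Q$ is feasible for $P$. If $\delta(P)=\delta$, then $\Opt(Q)\subseteq\Opt(P)$, and so $B(P)\subseteq B$.
\end{proof}

\subsection{Two programs}
In the \emph{global program}, $Y=X$ and $\cA$ is the set of spheres that exclude $E$.

The \emph{local program} is defined at a sphere $T$ that excludes $F$, with center $z$. Here $Y=\On T$, and $\cA$ is the set of affine functions $h$ with $h(z)=1$ and $h\ge0$ on $E\cap\On T$, where $h[x]=h(x)$. By \eqref{eq:radius}, these are directions in which $T$ shrinks at unit rate.

\begin{lemma}[Depth Lemma]
\label{lem:depth}
Let $Q\in\Del(X,E)$ and $S=S(Q,E)$.
\begin{enumerate}[(i)]
\item The global program is feasible for $Q$, and $\delta(Q)>0$ iff $Q\notin\Del(X,F)$.
\item If $T\ne S$ includes $Q$ and excludes $F$, then the local program at $T$ is feasible for $Q$, and $\delta(Q)>0$ iff $T=S(Q,F)$.
\end{enumerate}
In both cases, $\delta(Q)>0$ implies $B(Q)\cap\Int S\ne\emptyset$.
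\end{lemma}

\begin{proof}
In (i), $S$ is feasible, and a sphere has depth zero iff it excludes $F$. The last claim is Lemma~\ref{lem:block}(i) with $u=S$.

In (ii), $T$ also excludes $E$, so $s(S)<s(T)$. Write $S=T+h$. By \eqref{eq:radius}, $h$ is positive at the center $z$ of $T$, and $h(x)=S[x]$ on $\On T$. Hence $h/h(z)$ is feasible. The equivalence is Lemma~\ref{lem:sphere}(ii), and the last claim is Lemma~\ref{lem:block}(i) with $u=h/h(z)$.
\end{proof}

\begin{lemma}[Face Lemma]
\label{lem:face}
Consider the global program for $E=\emptyset$ and $F=X$, and suppose $\delta(Q)>0$. Every face of $\conv X$ that contains $Q\setminus B(Q)$ also contains $B(Q)$.
\end{lemma}

\begin{proof}
Let $k$ be an affine function that is non-negative on $X$ and vanishes exactly on the face, and let $U\in\Opt(Q)$. The sphere $U+k$ includes $Q\setminus B(Q)$ and has depth at most $\delta(Q)$. By Lemma~\ref{lem:block}(ii), it lies in $\Opt(Q)$. It therefore agrees with $U$ on $B(Q)$, so $k$ vanishes there.
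\end{proof}

\subsection{Geometric meaning}
Linear programming duality gives the following description for $E=\emptyset$ and $F=X$. It is not needed in the proofs.

For the global program, lift each $x$ to $(x,\|x\|^2-w_x)$. Then $\delta(Q)$ is the greatest height of the convex hull of the lifted $Q$ above the lower boundary of the convex hull of the lifted $X$. The blocking set is the smallest cell whose convex hull contains the projections of all points at this height.

For the local program, $1+\delta(Q)$ is the largest factor by which $\conv Q$ can be dilated from the center of $T$ and still meet $\conv\On T$. The blocking set consists of the points of $\On T$ in the smallest face that contains this last intersection.

\section{Collapsing Sequences}
\label{sec5}

We first construct the canonical gradient. We then apply it to reweighted copies of the cells to handle triangulations.

\subsection{Pivot sets}
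Let $Q\in\Del(X,E)$ and $S=S(Q,E)$. We define the \emph{pivot set} $D(Q)$ in three cases.

\emph{Type I:} $S(Q,F)$ does not exist. Take $\delta(Q)$ and $B(Q)$ from the global program, and put $D(Q)=B(Q)\cap\Int S$.

\emph{Type II:} $T=S(Q,F)$ exists and differs from $S$. Take $\delta(Q)$ and $B(Q)$ from the local program at $T$, and put $D(Q)=B(Q)\cap\Int S$.

\emph{Type III:} $S(Q,F)=S$. Put $\delta(Q)=0$ and $B(Q)=\emptyset$. If $(E,F)\ne(\emptyset,X)$, put $D(Q)=\emptyset$. If $(E,F)=(\emptyset,X)$, then $S$ is empty, $Q\subseteq\On S$, and the center $z$ of $S$ lies in $\conv Q$ by \eqref{eq:cech}. Let $D(Q)$ be the set of points of $\On S$ outside the smallest face of $\conv\On S$ that contains $z$. This set is empty iff $S$ is critical.

By the Depth Lemma, $D(Q)\ne\emptyset$ for Types I and II. We put
\[
I(Q)=[\,Q\setminus D(Q),\ Q\cup D(Q)\,].
\]

\begin{lemma}[Consistent Pivot Lemma]
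\label{lem:pivot}
All members of $I(Q)$ are simplices of $\Del(X,E)$. They have the same type, the same sphere $S(\cdot,E)$, the same sphere $S(\cdot,F)$ if it exists, and the same $\delta$, $B$, and $D$.
\end{lemma}

\begin{proof}
Let $Q'\in I(Q)$, and suppose first that $Q$ has Type I or II. Since $D(Q)\subseteq\Int S$, Lemma~\ref{lem:sphere}(iii) gives $S(Q',E)=S$. Since $D(Q)\subseteq B(Q)$, Lemma~\ref{lem:block}(ii) shows that $Q'$ has the same positive depth and the same blocking set as $Q$ in the program used for $Q$. For Type I, Lemma~\ref{lem:depth}(i) now gives $Q'\notin\Del(X,F)$. For Type II, we have $D(Q)\subseteq\On T$, so $T$ includes $Q'$, and Lemma~\ref{lem:depth}(ii) gives $S(Q',F)=T$. In both cases $Q'$ uses the same program as $Q$, and $D(Q')=D(Q)$.

For Type III, only $(E,F)=(\emptyset,X)$ needs an argument. A convex combination of $Q$ that equals $z$ uses only points in the smallest face containing $z$. Hence $z\in\conv Q'$, and also $Q'\subseteq\On S$. By \eqref{eq:cech}, the empty sphere $S$ is the \v{C}ech sphere of $Q'$, and so it is also its Delaunay sphere. The pivot set depends only on $S$.
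\end{proof}

\begin{lemma}[Canonical Gradient Lemma]
\label{lem:gradient}
The intervals $I(Q)$ form a generalized discrete gradient $W(X,E,F)$ on $\Del(X,E)$, with Morse function
\[
\Phi(Q)=\bigl(s(Q,E),\ s(Q,F),\ \delta(Q),\ |B(Q)|,\ |Q\setminus D(Q)|\bigr).
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:pivot}, $Q'\in I(Q)$ implies $I(Q')=I(Q)$. So the intervals form a partition, and $\Phi$ is constant on each.

Let $P\subseteq Q$. The first two entries of $\Phi(P)$ are at most those of $\Phi(Q)$. If both agree, then $P$ and $Q$ have the same spheres by Lemma~\ref{lem:sphere}(iv), and hence the same type and the same program. Lemma~\ref{lem:block}(iii) then gives $\delta(P)\le\delta(Q)$, and $B(P)\subseteq B(Q)$ in case of equality. For Type III these relations are trivial. If the first four entries agree, then $B(P)=B(Q)$, so $P$ and $Q$ have the same pivot set $D$. Finally, $P\setminus D\subseteq Q\setminus D$, with equality iff $I(P)=I(Q)$.
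\end{proof}

\subsection{The canonical sequence}
A \emph{congruence} is a weight-preserving bijection between weighted point sets that moves the locations by an isometry of $\R^n$. Every object defined above is determined by $(X,E,F)$ and the Euclidean structure. A congruence that respects $E$ and $F$ therefore maps intervals to intervals and preserves $\Phi$.

\begin{theorem}[Canonical Selective Collapsing Theorem]
\label{thm:selective}
For every finite set $X$ of weighted points, all $E\subseteq F\subseteq X$, and every $r$, the gradient $W(X,E,F)$ induces collapses
\[
\Del_r(X,E)\searrow\Del_r(X,E)\cap\Del(X,F)\searrow\Del_r(X,F).
\]
\end{theorem}

\begin{proof}
The three complexes are defined by the values $s(Q,E)$ and $s(Q,F)$, so they are unions of intervals. The first difference consists of simplices of Type I. The second consists of simplices with $s(Q,E)\le r^2<s(Q,F)<\infty$, which have Type II. All their intervals are non-singular, and Lemma~\ref{lem:collapse} applies.
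\end{proof}

\begin{theorem}[Canonical Collapsing Theorem]
\label{thm:main}
For every finite set $X$ of weighted points and every $r$, the gradient $W(X)=W(X,\emptyset,X)$ on $\Delta(X)$ induces collapses
\[
\Cech_r(X)\searrow\DelCech_r(X)\searrow\Del_r(X)\searrow\Wrap_r(X).
\]
Every congruence $X\to X'$ maps $W(X)$ to $W(X')$.
\end{theorem}

\begin{proof}
The first two collapses are Theorem~\ref{thm:selective}. The difference $\Del_r(X)\setminus\Wrap_r(X)$ is a union of clusters whose spheres are not critical. Each cluster is a union of intervals by Lemma~\ref{lem:pivot}, and a pivot set is empty only if the Delaunay sphere is critical. Lemma~\ref{lem:collapse} gives the third collapse.
\end{proof}

To compare with \cite{BE}, let $X$ be in general position and let $Q$ have Type II. The center of $T$ is a unique affine combination of $\On T$. Its coefficients are positive on a set $\Front T\subseteq Q$ and negative on the complementary set $\Back T$. The local program is therefore solved only by the functions $h$ that vanish on $\Front T$ and equal $-\delta(Q)$ on $\Back T$. Thus $B(Q)=\Back T$, and
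\[
I(Q)=[\On S,\Incl S]\cap[\Front T,\On T].
\]
These are the intervals that \cite{BE} uses for the second collapse.

\subsection{Triangulations}
A \emph{Delaunay triangulation} of $X$ is a subcomplex $K\subseteq\Del(X)$ such that, for each cell $V$, the simplices of $K$ contained in $V$ form a triangulation $K|V$ of $V$.

\begin{definition}
$K$ is \emph{regular around} $A\in K$ if every cell $V\supseteq A$ has a regular triangulation in which $A$ has the same cofaces as in $K|V$. It is \emph{locally regular} if it is regular around each of its vertices, or if $X$ is unweighted and $K$ is regular around each of its edges.
\end{definition}

Triangulating all cells by the restrictions of one generic function $\eta\colon X\to\R$ gives a locally regular Delaunay triangulation. This is the effect of an infinitesimal perturbation of the weights.

\begin{lemma}[Low Dimension Lemma]
\label{lem:low}
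Every Delaunay triangulation is locally regular if $n\le2$, or if $n=3$ and $X$ is unweighted.
\end{lemma}

\begin{proof}
It suffices to treat $A\in K|V$ with $c=\dim\conv V-\dim A\le2$. Let $p\colon\aff V\to\R^c$ be affine with $p^{-1}(0)=\aff A$. The cofaces of $A$ in $K|V$ project to the cones of a simplicial fan, whose rays are spanned by the images of the set $N$ of vertices in the link of $A$.

For a maximal simplex $A\cup J$, with $J\subseteq N$, let $\lambda_J$ be the linear function with $\lambda_J(p(x))=\|p(x)\|$ for $x\in J$. Then $\lambda_J(p(x))<\|p(x)\|$ for $x\in N\setminus J$. For $c=1$, this holds because $p(x)$ points in the opposite direction. For $c=2$, the direction of $p(x)$ lies outside the short arc of the unit circle between the two directions of $p(J)$, and hence strictly on the origin's side of their chord.

Let $\eta(x)=\|p(x)\|$ on $A\cup N$, and let $\eta$ be very large on the rest of $V$. Then $\eta-\lambda_J\circ p$ vanishes on $A\cup J$ and is positive on the rest of $V$. As $A\cup J$ is an affine basis of $\aff V$, a small generic perturbation of $\eta$ defines a regular triangulation that contains all the simplices $A\cup J$. They cover a neighborhood in $\conv V$ of the barycenter of $A$, so no other maximal simplex contains $A$.
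\end{proof}

The next lemma lets us treat $K$ as regular while the \v{C}ech sphere is fixed.

\begin{lemma}[Replacement Lemma]
\label{lem:replace}
Let $K$ be locally regular, $S$ a sphere, and $V$ a cell. There is a regular triangulation $K'$ of $V$ such that a simplex $Q\subseteq V$ with \v{C}ech sphere $S$ belongs to $K$ iff it belongs to $K'$.
\end{lemma}

\begin{proof}
We may assume that such a simplex $Q$ exists. By \eqref{eq:cech}, its convex hull contains the center $z$ of $S$. Let $A\in K|V$ be the simplex that has $z$ in its relative interior.

Suppose $A$ contains a vertex or edge around which $K$ is regular, and let $K'$ be a corresponding regular triangulation. Then $A$ has the same cofaces in $K'$ as in $K|V$. In either triangulation, a simplex whose convex hull contains $z$ is a coface of $A$. This proves the claim.

Otherwise, $X$ is unweighted and $A=\{z\}$. Since $V$ is cospherical, $z$ is an extreme point of $\conv V$, and \eqref{eq:cech} forces $z\in\On S$. Hence $s(S)=0$ and $Q=\{z\}$, which belongs to every triangulation of $V$.
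\end{proof}

\begin{lemma}[Reweighting Lemma]
\label{lem:reweight}
Let $K'$ be a regular triangulation of a cell $V$. There is a generalized discrete gradient on $\Delta(V)$ such that $K'$ is a union of intervals and
\begin{enumerate}[(i)]
\item $S(\cdot,\emptyset)$ is constant on each interval;
\item each interval outside $K'$ is non-singular, and its simplices have the same carrier;
\item $S(\cdot,V)$ is constant on each interval in $K'$, and the interval is non-singular if this sphere differs from $S(\cdot,\emptyset)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $V=\On T$ with $T$ empty, and let $\eta$ define $K'$. For $\varepsilon>0$, let $V_\varepsilon$ be the set $V$ with weights $w_x-\varepsilon\eta(x)$. Every sphere has the form $T+\varepsilon a$, and for the new weights its value at $x$ is $\varepsilon(a+\eta)(x)$. By \eqref{eq:regular}, $\Del(V_\varepsilon)=K'$.

Write $s_\varepsilon$ for the squared radii of smallest spheres in $V_\varepsilon$. We claim that as $\varepsilon\to0$,
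\[
s_\varepsilon(Q,\emptyset)\to s(Q,\emptyset)\ \text{ for }Q\in\Delta(V),\qquad
s_\varepsilon(Q,V)\to s(Q,V)\ \text{ for }Q\in K'.
\]
The upper bounds come from the spheres $S(Q,\emptyset)-\varepsilon\max|\eta|$ and $S(Q,V)+\varepsilon a$, with $a$ as in \eqref{eq:regular}, which satisfy the new constraints. The smallest spheres for $V_\varepsilon$ therefore stay in a compact set. Their limit points satisfy the original constraints, which gives the lower bounds.

Choose $\varepsilon$ so small that all strict inequalities among these finitely many limits persist, and take the gradient $W(V_\varepsilon)$. The functions $s_\varepsilon$ are constant on its intervals. Hence $s(\cdot,\emptyset)$ is constant on each interval, and $s(\cdot,V)$ is constant on each interval in $K'$. Comparing with the lower bound of the interval, Lemma~\ref{lem:sphere}(iv) shows that the spheres are constant too.

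If $Q\in K'$ and $s(Q,\emptyset)<s(Q,V)$, then $Q$ has Type II in $V_\varepsilon$. If $Q\notin K'$, then $Q$ has Type I. In both cases the interval is non-singular. In the second case, the Face Lemma for $V_\varepsilon$ shows that all simplices of the interval lie in the same smallest face of $\conv V$, so they have the same carrier.
\end{proof}

\begin{theorem}[Triangulation Collapsing Theorem]
\label{thm:triang}
Let $K$ be a locally regular Delaunay triangulation of $X$. There is a generalized discrete gradient $W_K$ on $\Delta(X)$ that induces a collapse along each inclusion in \eqref{eq:diagram}, for every $r$. It has one critical simplex for each critical sphere, and no others.
\end{theorem}

\begin{proof}
We divide $\Delta(X)$ into blocks of four kinds. We partition each block into intervals, with a real-valued Morse function $\Psi$.

(a) The simplices outside $\Del(X)$ form one block. We use the intervals of $W(X)$, which are non-singular.

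(b) The simplices of $\Del(X)\setminus K$ with a given \v{C}ech sphere $S$ and a given carrier $V$ form a block. Take $K'$ from the Replacement Lemma for $S$ and $V$, and take the gradient from the Reweighting Lemma. By (i) and (ii) of that lemma, the block is a union of non-singular intervals.

(c) The simplices of $K$ with a given \v{C}ech sphere $S$ and a given Delaunay sphere $T\ne S$ form a block. Let $V=\On T$, and take $K'$ and the gradient as in (b). For $Q\subseteq V$, Lemma~\ref{lem:sphere}(ii) shows that $S(Q,X)=T$ iff $S(Q,V)=T$. By (i) and (iii) of the Reweighting Lemma, the block is a union of non-singular intervals.

(d) The simplices of $K$ whose \v{C}ech and Delaunay spheres both equal a given $T$ form a block. Let $V=\On T$, and take $K'$ for $T$ and $V$. Suppose the block is not empty, and let $A\in K'$ have the center of $T$ in its relative interior. By \eqref{eq:cech}, the block consists of the cofaces of $A$ in $K'$. A shelling of the link of $A$ partitions it into intervals. If $T$ is critical, the link is a sphere, possibly $\{\emptyset\}$, and exactly one interval is singular. Otherwise the link is a ball, and no interval is singular. Note that the block of a critical sphere is never empty, because $K|V$ covers the center.

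Let $W_K$ consist of all these intervals. Let $c(Q)$ be the cardinality of the carrier if $Q\in\Del(X)\setminus K$, and $c(Q)=0$ otherwise. We claim that
\[
\bigl(s(Q,\emptyset),\ s(Q,X),\ c(Q),\ \Psi(Q)\bigr)
\]
is a Morse function. It is constant on each interval. For $P\subseteq Q$, the first two entries do not decrease. If they agree, then either both simplices lie in block (a), or both lie in $\Del(X)$ and have the same two spheres. In the latter case $c(P)\le c(Q)$, and equality means that both lie in $K$ or that both lie outside $K$ with the same carrier. So if the first three entries agree, then $P$ and $Q$ lie in the same block, where $\Psi$ is a Morse function. This proves the claim.

Membership in each complex of \eqref{eq:diagram} is determined by the two spheres and by membership in $K$. These complexes are therefore unions of intervals. A critical simplex lies in $K$, and its two spheres coincide and are critical. If it belongs to the largest complex, $\Cech_r(X)$, it thus belongs to the smallest, $\Wrap_r(X)\cap K$. Lemma~\ref{lem:collapse} now applies to every inclusion.
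\end{proof}

\section{Consequences}
\label{sec6}

\subsection{Symmetry}
Let $G$ be the group of congruences from $X$ to itself.

\begin{corollary}[Equivariant Collapse Corollary]
Each collapse in \eqref{eq:main} can be carried out by removing one $G$-orbit of intervals at a time. It is realized by a $G$-equivariant strong deformation retraction.
\end{corollary}

\begin{proof}
The function $\Phi$ is $G$-invariant, and there are no face relations between distinct intervals with the same value. In the proof of Lemma~\ref{lem:collapse}, we may therefore remove a whole orbit at once. To realize the removal of $[P,R]$, move each point of the simplex $R$ parallel to the vector from the barycenter of $P$ to that of $R\setminus P$, until one of its coordinates in $P$ is zero. This rule commutes with $G$.
\end{proof}

The corollary extends to crystals. Let $X$ consist of finitely many orbits of a discrete cocompact group $G$ of isometries, with invariant weights, and let simplices be finite subsets. The spheres that include a given point and have bounded depth form a compact set, because every center is within bounded distance of $X$. A compact set of spheres includes only finitely many points altogether. Each step in the construction of $W(X)$ therefore involves finitely many constraints, and the proofs apply unchanged. Since $\Cech_r(X)$ has finitely many orbits of simplices, the collapses take finitely many steps, each removing one orbit of intervals.

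Two examples show that natural strengthenings of Theorem~\ref{thm:main} are false. First, the intervals cannot be replaced by pairs. Let $X$ consist of the vertices of two concentric equilateral triangles of different sizes. The simplex $X$ is not Delaunay, so it would have to be paired with a facet. But no facet is invariant under rotation by $120^\circ$.

Second, a canonical gradient cannot have just one critical simplex per critical sphere, as $W_K$ does. For the vertices of a square, seven simplices enter the \v{C}ech filtration at the circumradius: two diagonals, four triangles, and the tetrahedron. Consider any invariant partition of these seven into intervals. The interval of the tetrahedron is invariant under a quarter turn, so it is singular. The interval of a diagonal is invariant under a half turn, so its upper bound is not a triangle. Hence all seven simplices are critical, as they are in $W(X)$.

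\subsection{Relaxed Delaunay complexes}
The canonical collapse also respects a geometric measure of how far a simplex is from being Delaunay. For $d\ge0$, let $\Del^d(X)$ be the nerve of the relaxed Voronoi domains
\[
\{y\mid \|y-x\|^2-w_x\le\|y-x'\|^2-w_{x'}+d\text{ for all }x'\in X\},\qquad x\in X.
\]
Its simplices are those with $\delta(Q)\le d$ in the global program for $E=\emptyset$ and $F=X$. This depth is constant on the intervals of Type I and zero on $\Del(X)$. Lemma~\ref{lem:collapse} gives the following.

\begin{corollary}[Relaxation Corollary]
For all $r$ and all $d\ge d'\ge0$, the gradient $W(X)$ induces a collapse $\Cech_r(X)\cap\Del^d(X)\searrow\Cech_r(X)\cap\Del^{d'}(X)$.
\end{corollary}

\subsection{Persistence for arbitrary triangulations}
For computing persistent homology, the choice of triangulation never matters. The piecewise quadratic function in the following proof is studied in \cite{BCES}.

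\begin{corollary}[Persistence Corollary]
For every Delaunay triangulation $K$ of $X$, all inclusions in \eqref{eq:diagram} are homotopy equivalences. The seven filtrations therefore have isomorphic persistent homology.
\end{corollary}

\begin{proof}
Define $f\colon\conv X\to\R$ by $f=-\pi_T$ on $\conv\On T$, for each empty sphere $T$. This is consistent, because for empty $T$ and $T'$, the affine function $\pi_T-\pi_{T'}$ is non-positive on $\On T$ and non-negative on $\On T'$. Let $\Omega=\{f\le r^2\}$.

Let $Q\subseteq\On T$ have \v{C}ech sphere $S$. Then $\pi_S-\pi_T\le0$ on $\conv Q$, so $f\le-\pi_S\le s(S)$ there. By \eqref{eq:cech}, equality holds at the center of $S$. Thus $s(Q,\emptyset)$ is the maximum of $f$ on $\conv Q$. It follows that sending vertices to their locations defines a piecewise linear map $p\colon|\DelCech_r(X)|\to\Omega$. It also follows that $\Cech_r(X)\cap K$ consists of the simplices of $K$ that lie in $\Omega$.

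In any other simplex of $K$, the set $\{f>r^2\}$ is convex, relatively open, and non-empty, so it contains a relative interior point. Radial projection from this point pushes the part of $\Omega$ in the simplex to its boundary. Doing this in order of decreasing dimension retracts $\Omega$ by deformation onto $|\Cech_r(X)\cap K|$. So the restriction of $p$ to this complex is a homotopy equivalence.

Apply this to a locally regular Delaunay triangulation $K_0$. By Theorem~\ref{thm:triang}, $p$ is a homotopy equivalence, and so are its restrictions to $\Del_r(X)\cap K_0$ and $\Wrap_r(X)\cap K_0$. Both $\Del_r(X)$ and $\Wrap_r(X)$ contain the carriers of their simplices. Hence $p$ embeds $\Del_r(X)\cap K$ and $\Wrap_r(X)\cap K$ onto unions of convex hulls of cells that do not depend on $K$. So $p$ restricts to a homotopy equivalence on each complex in the bottom row of \eqref{eq:diagram}. Together with Theorem~\ref{thm:main}, the two-out-of-three property gives the claim.
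\end{proof}

\section{Discussion}
\label{sec7}

The collapses from the \v{C}ech to the Wrap complex need neither general position nor an ordering of the points. They are determined by the smallest spheres and by the blocking sets of two linear programs.

The one hypothesis we have not removed is local regularity in Theorem~\ref{thm:triang}. It is a restriction only for weighted points in dimension at least three and for unweighted points in dimension at least four. Removing it for all weighted sets would prove that every linear triangulation of a convex polytope is collapsible. This statement contains a conjecture of Lickorish; see \cite{AB}.

To see the implication, let $K$ be such a triangulation, with vertex set $X$. Choose a point $z$ far away in a generic direction, and put $w_x=\|x-z\|^2$. Then $X$ is a cell and $K$ is a Delaunay triangulation. The center $c$ of a critical sphere minimizes $y\mapsto\langle z-c,y\rangle$ over $\conv X$. For $z$ far enough, this singles out one vertex, and for large $r$ the Wrap complex consists of that vertex alone. The last collapse in the bottom row of \eqref{eq:diagram} would then take $K$ to a point.

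We do not know whether Theorem~\ref{thm:triang} holds for all Delaunay triangulations of weighted points in $\R^3$, or of unweighted points in $\R^4$.

\end{document}
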